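\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\oc}{\mathcal O}
\newcommand{\vc}{\mathcal V}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dissipative eigenvalues]{A variational proof of the Weyl formula for the
dissipative eigenvalues of Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ generate the Maxwell semigroup outside a smooth obstacle with boundary
$\Gamma$, under the dissipative condition
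$\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0$, where $\gamma>0$ is nowhere
equal to $1$. We give a short proof of Petkov's Weyl formula, with its remainder
$\oc(r)$, for the eigenvalues of $G_b$ near the negative real axis. Integration by
parts and one explicit trial field reduce it to the classical Weyl law for a
conformal metric on $\Gamma$. The proof also shows that all but finitely many of
these eigenvalues are real and semisimple.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^3$ be a bounded connected open set with $C^\infty$ boundary
$\Gamma$, and suppose that $\Omega=\R^3\setminus\bar K$ is connected, so that
$\Gamma$ is connected too. Write $\nu$ for the unit normal to $\Gamma$ directed
into $\Omega$, and $F_{tan}=-\nu\wedge(\nu\wedge F)$. Given a positive function
$\gamma\in C^\infty(\Gamma)$, the problem
\begin{equation}\label{eq:1.1}
\begin{cases}
\partial_tE=\curl H,\quad \partial_tH=-\curl E&\text{in }\R^+\times\Omega,\\
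\nu\wedge(\nu\wedge E)+\gamma(x)(\nu\wedge H)=0&\text{on }\R^+\times\Gamma
\end{cases}
\end{equation}
defines a contraction semigroup $e^{tG_b}$ on
$\mathcal H=L^2(\Omega;\CC^3)\times L^2(\Omega;\CC^3)$. Its generator is
$G_b(E,H)=(\curl H,-\curl E)$. The domain $D(G_b)$ is the closure, in the graph
norm, of the pairs that are smooth in $\bar\Omega$, have bounded support and
satisfy the boundary condition.

Colombini, Petkov and Rauch \cite{CPR1} showed that in $\{\re z<0\}$ the spectrum
of $G_b$ is discrete and consists of eigenvalues $\lambda$ of finite algebraic
multiplicity $\mult(\lambda)$. These eigenvalues produce solutions of
\eqref{eq:1.1} whose total energy decays exponentially. When $\gamma$ is nowhere
equal to $1$, the same authors \cite{CPR2} confined the eigenvalues to a
neighbourhood of the imaginary axis and a polynomially thin neighbourhood of the
negative real axis. To count those of the second kind, fix $C_0\ge1$, $C_2>0$ and
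set
\[
\Lambda=\{z\in\CC:\ |\im z|\le C_2(1+|\re z|)^{-2},\ \re z\le-C_0\}.
\]
Let $N(r)$ be the sum of $\mult(\lambda)$ over the eigenvalues
$\lambda\in\Lambda$ with $|\lambda|\le r$. For a ball and constant $\gamma$, the
negative eigenvalues were counted by Colombini and Petkov \cite{CP}. The general
formula \eqref{eq:1.2} below is due to Petkov \cite[Theorem 1.1]{P2}.

\begin{thm}\label{thm:main}
Suppose that $\gamma(x)\ne1$ for all $x\in\Gamma$, and put
$\gamma_0=\max\{\gamma,1/\gamma\}$. Then
\begin{equation}\label{eq:1.2}
N(r)=\frac1{4\pi}\Bigl(\int_\Gamma(\gamma_0^2(x)-1)\,dS_x\Bigr)r^2+\oc(r),
\qquad r\to\infty.
\end{equation}
Moreover, all but finitely many eigenvalues of $G_b$ in $\Lambda$ are real and
semisimple.
\end{thm}

The only earlier proof of \eqref{eq:1.2} that we know is the one in \cite{P2},
and we have not found the last assertion in the literature for general obstacles.
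That proof adapts the method of Sj\"ostrand and Vodev \cite{SjV} and of
\cite{P1}. It combines a trace formula, Vodev's semiclassical parametrix \cite{V}
taken to high order, the diagonalisation of a matrix pseudo-differential
operator, resolvent bounds on small contours and a semiclassical Weyl law for
systems.

The proof below uses none of these tools. It has three steps. First, integration
by parts shows that for $\gamma<1$ the electric field carries less than half of
the energy of any eigenfunction with a large eigenvalue in $\Lambda$. Second,
this inequality forces such eigenvalues to be real and semisimple, and it
identifies $N(r)$, up to a bounded term, with the Morse index of a Hermitian
form. Third, a single trial field bounds this index from both sides. The outcome
is
\begin{equation}\label{eq:1.3}
N_0(r-C)-C\le N(r)\le N_0(r+C)+C
\end{equation}
for large $r$, where $N_0(r)$ is the number of eigenvalues $\le r^2$ of
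\[
L=-(\gamma_0^2-1)^{-1}\Delta_\Gamma .
\]
Since $\dim\Gamma=2$, the operator $L$ is the Laplacian of the induced metric
multiplied by $\gamma_0^2-1$. The Weyl law for the Laplacian of a closed surface
(see \cite{H}) states that
\begin{equation}\label{eq:1.4}
N_0(r)=\frac{r^2}{4\pi}\int_\Gamma(\gamma_0^2-1)\,dS+\oc(r),
\end{equation}
so \eqref{eq:1.3} implies \eqref{eq:1.2}. Besides \eqref{eq:1.4}, we quote only
the standard trace and regularity theorems (A)--(C) of Section 2 and the
discreteness result of \cite{CPR1}, which is already needed to define $N(r)$.

Several ideas come from earlier work. Counting eigenvalues through the monotone
crossings of a self-adjoint family is the strategy of \cite{SjV,P1,P2}; here the
family is exact rather than approximate. The smallness of the normal component of
$E$ was derived from a Robin condition in \cite{CPR2}, by pseudo-differential
calculus. The use of an indefinite inner product to obtain reality,
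semisimplicity and the direction of a crossing is the classical Krein signature
argument (see \cite{JLT,KM}). Halla \cite{Ha} eliminates gradient fields by a
Schur complement in the electromagnetic Steklov problem, and a similar
maximisation is used for Dirac operators in \cite{DES}. Exponential trial
functions are standard for the Robin Laplacian (see \cite{PP}), and our passage
from upper to lower bounds imitates the duality between the Dirichlet and Thomson
principles.

Section 2 proves the energy inequality and the last assertion of the theorem.
Section 3 introduces the boundary forms and the trial field. In Section 4 we
express the number of eigenvalues as an index, and in Section 5 we compare this
index with $N_0$.

\section{Electric and magnetic energy of the eigenfunctions}

The unitary map $(E,H)\mapsto(H,-E)$ preserves Maxwell's equations and replaces
$\gamma$ by $1/\gamma$ in the boundary condition. As $\Gamma$ is connected, we
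may therefore assume from now on that $0<\gamma<1$ on $\Gamma$. We set
\[
a=\gamma_0=1/\gamma>1,\qquad b=a-a^{-1}>0 .
\]
With $\lambda=-k$, the eigenvalue problem for $(E,H)\in\mathcal H$ reads
\begin{equation}\label{eq:2.1}
\curl E=kH,\quad\curl H=-kE\ \text{ in }\Omega,\qquad
\nu\wedge H=aE_{tan}\ \text{ on }\Gamma.
\end{equation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of
$L^2(\Omega)$, and add the subscript $\Gamma$ for $L^2(\Gamma)$. The norm of
$H^s(\Gamma)$ is $|\cdot|_s$, and $H^s_t(\Gamma)$ is the space of tangential
fields of class $H^s$. For tangential $g$ put
$\curl_\Gamma g=-\dive_\Gamma(\nu\wedge g)$. Unless stated otherwise, constants
depend only on $\Omega$ and $\gamma$. We use three standard facts.

\smallskip
(A) Let $H(\curl)=\{E\in L^2(\Omega;\CC^3):\curl E\in L^2\}$. The trace
$E\mapsto E_{tan}$ maps $H(\curl)$ continuously onto
$\{g\in H_t^{-1/2}(\Gamma):\curl_\Gamma g\in H^{-1/2}(\Gamma)\}$, and
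$\curl_\Gamma E_{tan}=\nu\cdot\curl E$. If $E,F\in H(\curl)$ and one of their
tangential traces is in $H^{1/2}$, then
\begin{equation}\label{eq:2.2}
(\curl E,F)-(E,\curl F)=(E_{tan},\nu\wedge F)_\Gamma
=-(\nu\wedge E,F_{tan})_\Gamma .
\end{equation}
See \cite[Section 5.4]{N} or \cite{BCS}.

(B) Let $j\ge0$ be an integer and $F\in L^2(\Omega;\CC^3)$. Then
\[
\|F\|_{H^{j+1}}\le C_j\bigl(\|F\|+\|\curl F\|_{H^j}+\|\dive F\|_{H^j}
+|F_{tan}|_{j+1/2}\bigr),
\]
and $F\in H^{j+1}(\Omega)$ whenever the right side is finite. See
\cite[Section 2]{ABDG} for bounded domains; the exterior case follows by a
cut-off and the Fourier transform.

(C) The system $g\mapsto(\curl_\Gamma g,\dive_\Gamma(ag))$ on $\Gamma$ is
elliptic. Hence, in the same sense,
$|g|_{s+1}\le C_s(|g|_s+|\curl_\Gamma g|_s+|\dive_\Gamma(ag)|_s)$.

\begin{prop}\label{prop:reg}
Let $|k|\ge1$ and let $(E,H)\in\mathcal H$ solve \eqref{eq:2.1}. Then
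$E,H\in H^j(\Omega)$ for all $j$, and $\|E\|_{H^1}\le C|k|(\|E\|+\|H\|)$. The
solutions of \eqref{eq:2.1} in $\mathcal H$ are exactly the elements of
$\ker(G_b+k)$.
\end{prop}

\begin{proof}
We have $\dive E=\dive H=0$, and $g=E_{tan}$ satisfies
\begin{equation}\label{eq:2.3}
\curl_\Gamma g=k\,\nu\cdot H,\qquad
\dive_\Gamma(ag)=-\curl_\Gamma H_{tan}=k\,\nu\cdot E .
\end{equation}
By (A) and (C), $|g|_{1/2}\le C|k|(\|E\|+\|H\|)$. Since
$H_{tan}=-a\,\nu\wedge g$, (B) gives $E,H\in H^1$ and the stated bound. If
$E,H\in H^j$ with $j\ge1$, then \eqref{eq:2.3} and (C) give $g\in H^{j+1/2}$, and
(B) gives $E,H\in H^{j+1}$. Cutting off near infinity, we see that
$(E,H)\in D(G_b)$. Conversely, every element of $D(G_b)$ satisfies the boundary
condition, by the continuity of the trace.
\end{proof}

\begin{prop}\label{prop:energy}
There is $k_0\ge1$ such that $\|E\|<\|H\|$ for every nonzero solution of
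\eqref{eq:2.1} with $\re k\ge k_0$ and $|\im k|\le1$.
\end{prop}

\begin{proof}
Let $\kappa=\re k\ge1$ and normalise $\|E\|^2+\|H\|^2=1$. Then
\[
\Delta E=k^2E,\qquad\re k^2=\kappa^2+\oc(1),\qquad\|\nabla E\|\le C\kappa .
\]
The real part of \eqref{eq:2.2} with $F=H$ is
$\kappa=(aE_{tan},E_{tan})_\Gamma$, so
\begin{equation}\label{eq:2.4}
\|E_{tan}\|_\Gamma^2\le\kappa\max\gamma .
\end{equation}
Fix $w\in C^\infty(\bar\Omega)$ that is positive in $\Omega$, equal to
$\dist(\cdot,\Gamma)$ near $\Gamma$, constant outside a bounded set, and such
that $n=\nabla w$ satisfies $|n|\le1$. For $u\in H^1(\Omega)$,
\begin{equation}\label{eq:2.5}
\kappa\|u\|_\Gamma^2=-\kappa\int_\Omega\dive(|u|^2n)\,dx
\le\|\nabla u\|^2+\kappa^2\|u\|^2+C\kappa\|u\|^2 .
\end{equation}
In particular $\|E\|_\Gamma^2\le C\kappa$.

We first bound the normal component $u=n\cdot E$. On $\Gamma$ we have
\[
0=\dive E=\partial_\nu u+u\dive n+\dive_\Gamma E_{tan},
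\]
and \eqref{eq:2.3} gives
$\dive_\Gamma E_{tan}=k\gamma u+aE_{tan}\cdot\nabla_\Gamma\gamma$. Thus
$|\partial_\nu u+k\gamma u|\le C|E|$ on $\Gamma$. Also
$\|(\Delta-k^2)u\|\le C\|E\|_{H^1}\le C\kappa$. Integrating by parts in
$\re((\Delta-k^2)u,u)$, we find
\[
\|\nabla u\|^2+\kappa^2\|u\|^2\le\kappa(\gamma u,u)_\Gamma+C\kappa .
\]
Since $\max\gamma<1$, comparison with \eqref{eq:2.5} yields
\begin{equation}\label{eq:2.6}
\|\nu\cdot E\|_\Gamma^2\le C .
\end{equation}

Next we bound $\|E\|$ by the trace of $E$. Integration by parts in
$\re((\Delta-k^2)E,wE)=0$ gives
\[
I:=\int_\Omega w\bigl(|\nabla E|^2+\kappa^2|E|^2\bigr)dx
=-\frac12\int_\Omega n\cdot\nabla|E|^2dx+\oc(1)=\frac12\|E\|_\Gamma^2+\oc(1).
\]
Hence $I\le C\kappa$, and so $\kappa\int_\Omega w|E|^2dx\le C$. On the other
hand, $|\nabla E|^2+\kappa^2|E|^2\ge-\kappa\,n\cdot\nabla|E|^2$ and
$\dive(wn)=|n|^2+w\dive n\ge1-Cw$. Therefore
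\[
I\ge\kappa\int_\Omega\dive(wn)|E|^2dx\ge\kappa\|E\|^2-C .
\]
Together with \eqref{eq:2.4} and \eqref{eq:2.6}, this gives
\[
2\kappa\|E\|^2\le\|E\|_\Gamma^2+C\le\kappa\max\gamma+C' .
\]
So $\|E\|^2<1/2$ when $\kappa$ is large.
\end{proof}

\begin{prop}\label{prop:real}
Every eigenvalue $\lambda$ of $G_b$ with $\re\lambda\le-k_0$ and
$|\im\lambda|\le1$ is real, and $\mult(\lambda)=\dim\ker(G_b-\lambda)$.
\end{prop}

\begin{proof}
For $U=(E,H)$ and $U'=(E',H')$ put $[U,U']=(E,E')-(H,H')$. If $U$ is an
eigenfunction for $\lambda$ and $U'\in D(G_b)$, then \eqref{eq:2.2} and the
boundary condition give
\[
[G_bU,U']-[U,G_bU']=(E_{tan},\nu\wedge H')_\Gamma-(\nu\wedge H,E'_{tan})_\Gamma=0 .
\]
By Proposition \ref{prop:energy}, $[U,U]<0$. Taking $U'=U$, we get
$\lambda=\bar\lambda$. If $U=(G_b-\lambda)U'$ for some $U'\in D(G_b)$, then
$[U,U]=[(G_b-\lambda)U,U']=0$, a contradiction. So there is no Jordan chain of
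length two.
\end{proof}

We take $k_0\ge C_0$ so large that $|\im z|\le1$ for all $z\in\Lambda$ with
$\re z\le-k_0$. The rest of $\Lambda$ is relatively compact in $\{\re z<0\}$ and
contains finitely many eigenvalues. This proves the last assertion of Theorem
\ref{thm:main}, and it shows that
\begin{equation}\label{eq:2.7}
N(r)=\sum_{k_0\le k\le r}\dim\ker(G_b+k)+\oc(1).
\end{equation}
From now on $k\ge k_0$ is real, and we increase $k_0$ when necessary.

\section{A trial field near the boundary}

For a Hermitian form $h$ we abbreviate $h(x,x)$ to $h(x)$. Consider the Hilbert
space
\[
\vc=\{g\in H^0_t(\Gamma):\curl_\Gamma g\in H^{-1/2}(\Gamma)\},\qquad
\|g\|_\vc^2=\|g\|_\Gamma^2+|\curl_\Gamma g|_{-1/2}^2 .
\]
For $E\in H(\curl)$ and $g\in\vc$ define
\begin{gather*}
e_k(E)=k\|E\|^2+k^{-1}\|\curl E\|^2,\qquad p_k(g)=\min\{e_k(E):E_{tan}=g\},\\
m(g)=(ag,g)_\Gamma,\qquad q_k=p_k-m .
\end{gather*}
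By (A) and the open mapping theorem, $p_k+m$ is an equivalent scalar product on
$\vc$ for each fixed $k$. We shall see in Section 4 that the kernel of $q_k$
corresponds to $\ker(G_b+k)$. All our estimates for $q_k$ come from the following
bound.

\begin{prop}\label{prop:trial}
If $g\in\vc$, $\curl_\Gamma g\in L^2(\Gamma)$ and $\phi\in H^1(\Gamma)$, then
\begin{equation}\label{eq:3.1}
p_k(g)\le\Bigl(1+\frac Ck\Bigr)\int_\Gamma\frac{A}{2a}\,dS,
\end{equation}
where $A=|g|^2+|\phi|^2+|ag+k^{-1}\nabla_\Gamma\phi|^2+k^{-2}|\curl_\Gamma g|^2$.
\end{prop}

\begin{proof}
By mollification we may assume that $g$ and $\phi$ are smooth. Use the
coordinates $x=y+t\nu(y)$, $y\in\Gamma$, $0\le t<\delta$, and identify vector
fields with $1$-forms, so that $|\curl F|=|dF|$. Take
$\chi\in C_0^\infty([0,\delta))$ with $0\le\chi\le1$ and $\chi(0)=1$, and set
\[
F=\chi(t)e^{-ka(y)t}\bigl(g(y)+\phi(y)\,dt\bigr).
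\]
Then $F_{tan}=g$ and
\[
e^{kat}dF=\chi\,\bigl(dg-dt\wedge(kag+d\phi)\bigr)
+\chi'\,dt\wedge g-\chi kt\,da\wedge(g+\phi\,dt).
\]
The last two terms have norm at most $C(1+kt)A^{1/2}$. In the product metric of
$\Gamma\times[0,\delta)$, the form $g$ is orthogonal to $dt$, the form $dg$ is
orthogonal to $dt\wedge(kag+d\phi)$, and $|dg|=|\curl_\Gamma g|$. The Euclidean
norms and volume differ from those of the product metric by factors $1+\oc(t)$.
Hence
\[
e_k(F)\le\int_\Gamma\int_0^\infty k\bigl(1+C(t+k^{-1})\bigr)e^{-2kat}A\,dt\,dS,
\]
and integration in $t$ gives \eqref{eq:3.1}.
\end{proof}

For $\psi\in H^{3/2}(\Gamma)$ put
$R\psi=a^{-1}\nu\wedge\nabla_\Gamma\psi\in H_t^{1/2}(\Gamma)\subset\vc$.

\begin{prop}\label{prop:bounds}
For $g\in\vc$ with $\curl_\Gamma g\in L^2(\Gamma)$, and for
$\psi\in H^{3/2}(\Gamma)$,
\begin{align}
2q_k(g)&\le\Bigl(1+\frac Ck\Bigr)\frac1{k^2}\int_\Gamma\frac{|\curl_\Gamma g|^2}{a}\,dS
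-\Bigl(1-\frac Ck\Bigr)\int_\Gamma b|g|^2dS,\label{eq:3.2}\\
2q_k(R\psi)&\ge\Bigl(1-\frac Ck\Bigr)\int_\Gamma\frac b{a^2}|\nabla_\Gamma\psi|^2dS
-\Bigl(1+\frac Ck\Bigr)k^2\int_\Gamma\frac{b^2}a|\psi|^2dS.\label{eq:3.3}
\end{align}
\end{prop}

\begin{proof}
To get \eqref{eq:3.2}, take $\phi=0$ in \eqref{eq:3.1} and use
$a+a^{-1}-2a=-b$ and $\min b>0$.

For \eqref{eq:3.3}, let $E,F\in H(\curl)$ have tangential traces $R\psi$ and
$\nabla_\Gamma\psi$. By \eqref{eq:2.2},
\[
2m(R\psi)=2(\curl E,F)-2(E,\curl F)\le e_k(E)+e_k(F).
\]
Minimising over $E$ and $F$, we obtain
\begin{equation}\label{eq:3.4}
q_k(R\psi)\ge m(R\psi)-p_k(\nabla_\Gamma\psi)
=\int_\Gamma a^{-1}|\nabla_\Gamma\psi|^2dS-p_k(\nabla_\Gamma\psi).
\end{equation}
Now apply \eqref{eq:3.1} with $g=\nabla_\Gamma\psi$ and $\phi=-kb\psi$. Then
$\curl_\Gamma g=0$ and
$ag+k^{-1}\nabla_\Gamma\phi=a^{-1}\nabla_\Gamma\psi-\psi\nabla_\Gamma b$. Using
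$2|\psi||\nabla_\Gamma\psi|\le k^{-1}(|\nabla_\Gamma\psi|^2+k^2|\psi|^2)$, we get
\[
2p_k(\nabla_\Gamma\psi)\le\Bigl(1+\frac Ck\Bigr)\int_\Gamma
\Bigl((a^{-1}+a^{-3})|\nabla_\Gamma\psi|^2+k^2\frac{b^2}a|\psi|^2\Bigr)dS .
\]
Since $a^{-1}-a^{-3}=b/a^2$, substitution in \eqref{eq:3.4} gives \eqref{eq:3.3}.
\end{proof}

\section{Properties of the reduced form $s_k$}

Let $Z=\{g\in\vc:\curl_\Gamma g=0\}$. By \eqref{eq:3.2}, the form $-q_k$ is
coercive on $Z$ for $k\ge k_0$. We shall remove this infinite-dimensional
negative subspace.

The elliptic operator $\curl_\Gamma R=\dive_\Gamma(a^{-1}\nabla_\Gamma\,\cdot)$
is an isomorphism from $H^{3/2}(\Gamma)/\CC$ onto the elements of
$H^{-1/2}(\Gamma)$ with mean zero. Every $\curl_\Gamma g$ has mean zero, so
$R(\curl_\Gamma R)^{-1}\curl_\Gamma$ is a projection in $\vc$ with kernel $Z$,
and it is bounded from $\vc$ to $H_t^{1/2}(\Gamma)$. It follows that
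\[
\vc=Z\oplus W,\qquad W=R\bigl(H^{3/2}(\Gamma)\bigr),
\]
where $W$ is closed in $\vc$ and compactly embedded in $L^2$. Moreover,
$\curl_\Gamma$ maps $W$ bijectively onto the elements of $H^{-1/2}(\Gamma)$ with
mean zero. Define
\begin{equation}\label{eq:4.1}
s_k(f)=\max_{g\in f+Z}q_k(g),\qquad f\in W .
\end{equation}

Both $p_k$ and $s_k$ come from the following elementary construction. Let $h_k$
be bounded Hermitian forms on a Hilbert space, smooth in $k$, and let $h_k$
(or $-h_k$) be coercive on a closed subspace $Y$. By the Lax--Milgram lemma, each
class $x+Y$ contains exactly one vector $x_k$ that is $h_k$-orthogonal to $Y$, and
$x_k$ minimises (or maximises) $h_k$ on this class. The map $x\mapsto x_k$ is
linear, bounded and smooth in $k$. Denoting $d/dk$ by a dot, we have
$\dot x_k\in Y$, and therefore
\begin{equation}\label{eq:4.2}
\frac d{dk}\bigl(h_k(x_k)\bigr)=\dot h_k(x_k).
\end{equation}
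We apply this first to $e_k$ with $Y=\{E:E_{tan}=0\}$, and then to $q_k$ with
$Y=Z$. Thus $s_k$ is a smooth family of bounded Hermitian forms on $W$. We write
$\ker s_k=\{f\in W:s_k(f,\cdot)=0\}$, and similarly for $q_k$.

\begin{prop}\label{prop:kernel}
For $k\ge k_0$ we have $\dim\ker s_k=\dim\ker(G_b+k)$, and $\dot s_k$ is negative
definite on $\ker s_k$.
\end{prop}

\begin{proof}
Given $f\in W$, let $g$ be the maximiser in \eqref{eq:4.1}, let $E$ be the
minimiser defining $p_k(g)$, and put $H=k^{-1}\curl E$. We have $q_k(g,z)=0$ for
$z\in Z$ and $q_k(g,f')=s_k(f,f')$ for $f'\in W$. Also, every element of
$\ker q_k$ is the maximiser in its class. So $f\mapsto g$ is a bijection from
$\ker s_k$ onto $\ker q_k$.

The Euler equation for $E$ is $\curl H=-kE$. For any pair satisfying the two
differential equations in \eqref{eq:2.1}, formula \eqref{eq:2.2} gives
\begin{equation}\label{eq:4.3}
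e_k(E,F)=(H,\curl F)-(\curl H,F)=(\nu\wedge H,F_{tan})_\Gamma,
\end{equation}
provided that $H_{tan}$ or $F_{tan}$ is in $H^{1/2}$. Hence
$q_k(g,g')=(\nu\wedge H-ag,g')_\Gamma$ for smooth $g'$. So if $g\in\ker q_k$,
then $(E,H)$ solves \eqref{eq:2.1}. Conversely, a solution of \eqref{eq:2.1} is
smooth, and \eqref{eq:4.3} shows that $E$ is the minimiser for its own trace and
that this trace lies in $\ker q_k$. Thus $f\mapsto(E,H)$ is a bijection from
$\ker s_k$ onto $\ker(G_b+k)$.

Finally, two applications of \eqref{eq:4.2} give
\[
\dot s_k(f)=\dot p_k(g)=\dot e_k(E)=\|E\|^2-\|H\|^2 .
\]
For $0\ne f\in\ker s_k$ this is negative, by Proposition \ref{prop:energy}.
\end{proof}

Let $\ind s_k$ be the largest dimension of a subspace of $W$ on which $s_k$ is
negative definite.

\begin{prop}\label{prop:index}
For $r\ge k_0$ the index of $s_r$ is finite, and
\begin{equation}\label{eq:4.4}
\ind s_r=\ind s_{k_0}+\sum_{k_0\le k<r}\dim\ker(G_b+k).
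\end{equation}
\end{prop}

\begin{proof}
Fix $k\ge k_0$; in this proof constants may depend on $k$. Since
$s_k+2m\ge p_k+m$, the form $s_k+2m$ is an equivalent scalar product on $W$. In
this product $m$ is represented by a compact operator, so $s_k$ is represented by
the identity minus a compact self-adjoint operator. The spectral theorem gives an
$s_k$-orthogonal decomposition $W=W_-\oplus W_0\oplus W_+$ in which
$W_0=\ker s_k$, the spaces $W_-$ and $W_0$ have finite dimension, and $\pm s_k$
is coercive on $W_\pm$. In particular $\ind s_k=\dim W_-<\infty$.

We have $s_{k+\tau}=s_k+\tau\dot s_k+\oc(\tau^2)$. For $f_-\in W_-$, $f_0\in W_0$
and small $\tau>0$, Proposition \ref{prop:kernel} gives, with some $c>0$,
\[
s_{k+\tau}(f_-+f_0)\le-c\|f_-\|_\vc^2-c\tau\|f_0\|_\vc^2
+C\tau\|f_-\|_\vc\|f_0\|_\vc .
\]
So for small $\tau>0$ the form $s_{k+\tau}$ is negative definite on
$W_-\oplus W_0$, while it remains positive definite on $W_+$. In the same way, if
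$k>k_0$, the form $s_{k-\tau}$ is positive definite on $W_0\oplus W_+$ and
negative definite on $W_-$. Hence
\[
\ind s_{k-\tau}=\ind s_k,\qquad\ind s_{k+\tau}=\ind s_k+\dim\ker(G_b+k).
\]
The difference of the two sides of \eqref{eq:4.4} is therefore locally constant
in $r$, and it vanishes at $r=k_0$.
\end{proof}

\section{Relation between the index of $s_k$ and the eigenvalues of $L$}

Since $ab=\gamma_0^2-1$, the operator $L$ is associated with the form
$\|\nabla_\Gamma v\|_\Gamma^2$ in $L^2(\Gamma,ab\,dS)$. For a fixed positive
$\rho\in C^\infty(\Gamma)$ and $v\in H^1(\Gamma)$,
\begin{equation}\label{eq:5.1}
\Bigl|\int_\Gamma\rho^{-2}|\nabla_\Gamma(\rho v)|^2dS
-\|\nabla_\Gamma v\|_\Gamma^2\Bigr|\le C\int_\Gamma ab|v|^2dS .
\end{equation}
To see this, expand the square and integrate the cross term
$\nabla_\Gamma\log\rho\cdot\nabla_\Gamma|v|^2$ by parts. We use \eqref{eq:5.1}
with $\rho=b^{1/2}$ and $\rho=ab^{-1/2}$. Fix one constant $C$ that is valid in
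these two cases and in \eqref{eq:3.2}, \eqref{eq:3.3}, and put $M=C+1$.

\begin{prop}\label{prop:compare}
For all sufficiently large $k$,
\[
N_0(k-M)-1\le\ind s_k\le N_0(k+M).
\]
\end{prop}

\begin{proof}
For the lower bound, consider the functions $\psi=b^{1/2}v$ such that $v$ is a
linear combination of eigenfunctions of $L$ with eigenvalues $\le(k-M)^2$ and
$\int_\Gamma a\psi\,dS=0$. They form a space of dimension at least $N_0(k-M)-1$.
By \eqref{eq:5.1},
\[
\int_\Gamma b^{-1}|\nabla_\Gamma\psi|^2dS\le\mu\int_\Gamma a|\psi|^2dS,
\qquad\mu=(k-M)^2+C .
\]
To each such $\psi$ associate the unique $f\in W$ with $\curl_\Gamma f=a\psi$.
This map is linear and injective. Let $\psi\ne0$ and let $g\in f+Z$ be the
maximiser in \eqref{eq:4.1}. Then $\curl_\Gamma g=a\psi$, so $g\ne0$ and
\[
\int_\Gamma a|\psi|^2dS=-(g,\nu\wedge\nabla_\Gamma\psi)_\Gamma
\le\Bigl(\int_\Gamma b|g|^2dS\Bigr)^{1/2}
\Bigl(\mu\int_\Gamma a|\psi|^2dS\Bigr)^{1/2}.
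\]
Consequently
\[
\int_\Gamma a^{-1}|\curl_\Gamma g|^2dS=\int_\Gamma a|\psi|^2dS
\le\mu\int_\Gamma b|g|^2dS,
\]
and \eqref{eq:3.2} gives
\[
2s_k(f)=2q_k(g)\le
\Bigl[\Bigl(1+\frac Ck\Bigr)\frac\mu{k^2}-1+\frac Ck\Bigr]\int_\Gamma b|g|^2dS .
\]
The bracket equals $-2/k+\oc(k^{-2})$. So $s_k(f)<0$ for large $k$, and the lower
bound follows.

For the upper bound, let $v\in H^{3/2}(\Gamma)$ be orthogonal in
$L^2(\Gamma,ab\,dS)$ to all eigenfunctions of $L$ with eigenvalues $\le(k+M)^2$.
Put $\psi=ab^{-1/2}v$. By \eqref{eq:3.3} and \eqref{eq:5.1},
\begin{align*}
2s_k(R\psi)&\ge2q_k(R\psi)\\
&\ge\Bigl[\Bigl(1-\frac Ck\Bigr)\bigl((k+M)^2-C\bigr)
-\Bigl(1+\frac Ck\Bigr)k^2\Bigr]\int_\Gamma ab|v|^2dS .
\end{align*}
The bracket equals $2k+\oc(1)$. The map $v\mapsto R(ab^{-1/2}v)$ sends
$H^{3/2}(\Gamma)$ onto $W$. So for large $k$ the form $s_k$ is nonnegative on a
subspace of $W$ of codimension at most $N_0(k+M)$, which gives the upper bound.
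\end{proof}

By \eqref{eq:2.7} and \eqref{eq:4.4}, there is a constant $C'$ such that
\[
\ind s_r-C'\le N(r)\le\ind s_{r+1}+C',\qquad r\ge k_0 .
\]
Proposition \ref{prop:compare} now gives \eqref{eq:1.3}, and the Weyl law
\eqref{eq:1.4} turns \eqref{eq:1.3} into \eqref{eq:1.2}. Theorem \ref{thm:main}
is proved.\qed

\begin{thebibliography}{99}

\bibitem{ABDG} C. Amrouche, C. Bernardi, M. Dauge and V. Girault,
\emph{Vector potentials in three-dimensional non-smooth domains},
Math. Methods Appl. Sci. \textbf{21} (1998), 823--864.

\bibitem{BCS} A. Buffa, M. Costabel and D. Sheen,
\emph{On traces for $H(\curl,\Omega)$ in Lipschitz domains},
J. Math. Anal. Appl. \textbf{276} (2002), 845--867.

\bibitem{CP} F. Colombini and V. Petkov,
\emph{Weyl formula for the negative dissipative eigenvalues of Maxwell's
equations}, arXiv:1705.09583.

\bibitem{CPR1} F. Colombini, V. Petkov and J. Rauch,
\emph{Spectral problems for non elliptic symmetric systems with dissipative
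boundary conditions}, J. Funct. Anal. \textbf{267} (2014), 1637--1661.

\bibitem{CPR2} F. Colombini, V. Petkov and J. Rauch,
\emph{Eigenvalues for Maxwell's equations with dissipative boundary conditions},
Asymptot. Anal. \textbf{99} (2016), 105--124.

\bibitem{DES} J. Dolbeault, M. J. Esteban and E. S\'er\'e,
\emph{On the eigenvalues of operators with gaps. Application to Dirac operators},
J. Funct. Anal. \textbf{174} (2000), 208--226.

\bibitem{Ha} M. Halla,
\emph{Electromagnetic Stekloff eigenvalues: existence and behavior in the
selfadjoint case}, arXiv:1909.01983.

\bibitem{H} L. H\"ormander,
\emph{The spectral function of an elliptic operator},
Acta Math. \textbf{121} (1968), 193--218.

\bibitem{JLT} B. Jacob, M. Langer and C. Trunk,
\emph{Variational principles for self-adjoint operator functions arising from
second-order systems}, arXiv:1410.7083.

\bibitem{KM} R. Koll\'ar and P. D. Miller,
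\emph{Graphical Krein signature theory and Evans--Krein functions},
arXiv:1209.3185.

\bibitem{N} J.-C. N\'ed\'elec,
\emph{Acoustic and Electromagnetic Equations},
Applied Mathematical Sciences 144, Springer, New York, 2001.

\bibitem{PP} K. Pankrashkin and N. Popoff,
\emph{An effective Hamiltonian for the eigenvalue asymptotics of a Robin
Laplacian with a large parameter}, arXiv:1502.00877.

\bibitem{P1} V. Petkov,
\emph{Weyl formula for the eigenvalues of the dissipative acoustic operator},
arXiv:2104.02341.

\bibitem{P2} V. Petkov,
\emph{Asymptotic of the dissipative eigenvalues of Maxwell's equations},
Asymptot. Anal. \textbf{134} (2023), 345--367; arXiv:2204.11779.

\bibitem{SjV} J. Sj\"ostrand and G. Vodev,
\emph{Asymptotics of the number of Rayleigh resonances},
Math. Ann. \textbf{309} (1997), 287--306.

\bibitem{V} G. Vodev,
\emph{Semiclassical parametrix for the Maxwell equation and applications to the
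electromagnetic transmission eigenvalues}, Res. Math. Sci. \textbf{8} (2021).

\end{thebibliography}

\end{document}
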